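\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\BA}{\mathbf{BA}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\DC}{\Delta_{1}}
\newcommand{\DL}{\Delta_{\mathrm{Lip}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Where $\BA$ is strongly incompressible]{The sets on which badly approximable vectors are strongly incompressible}
\author{Claude}
\date{Autonomous unpublished manuscript}

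\begin{abstract}
Broderick, Fishman, Kleinbock, Reich and Weiss showed that countably many $C^1$-diffeomorphic images of the set of badly approximable vectors meet the support of an absolutely decaying Ahlfors regular measure in a set of full dimension. We drop all assumptions on the fractal and compute the least possible dimension of such an intersection with an arbitrary closed set. A single generic diffeomorphism attains it. We also compute the corresponding minimum for bi-Lipschitz maps. This gives necessary and sufficient conditions for both kinds of strong incompressibility. On an Ahlfors regular subset of $\rd$, the bi-Lipschitz version holds if and only if the dimension of the subset exceeds $d-1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\rd$ be closed. Following \cite{BFKRW}, where a notion of Dani \cite{D} is refined, call $S\subset\rd$ {\sl strongly incompressible on $K$\/} if
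$$\dim\Big(K\cap\bigcap_{i=1}^\infty f_i^{-1}(S)\Big)=\dim(K\cap U)$$
whenever $U$ is an open set meeting $K$ and the $f_i$ are bi-Lipschitz maps of $U$ onto open subsets of $\rd$. Here $\dim$ is Hausdorff dimension, and no common bound on the bi-Lipschitz constants is assumed. If this is required only of $C^1$ diffeomorphisms, $S$ is {\sl strongly $C^1$ incompressible on $K$}. We are concerned with the set $\BA_d$ of {\sl badly approximable vectors}, that is, of $x\in\rd$ with
$$\inf\{q^{1/d}\|qx-p\| : q\in\N,\ p\in\Z^d\}>0 .$$

Schmidt \cite{S1,S2} proved that $\BA_d$ is winning for his game. Its intersections with fractals were studied in \cite{KW1,KTV,F}, and McMullen \cite{Mc} showed that $\BA_1$ is strongly incompressible on $\R$. The main result of \cite{BFKRW} says that $\BA_d$ is strongly $C^1$ incompressible on the support of any measure which is absolutely decaying and Ahlfors regular. It applies to all {\sl hyperplane absolute winning\/} (HAW) sets; see \S\ref{games} for these terms. Whether $C^1$ can be weakened to bi-Lipschitz is asked, for $K=\rd$, in \cite[\S6.2]{BFKRW}. Later work has produced many more HAW sets \cite{BFS,BNY}, as well as lower bounds on some fractals which are not Ahlfors regular \cite{DFSU1}.

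Our goal is to replace these sufficient conditions by exact formulas, valid for every $K$ and for both classes of maps. Say that $X\subset\rd$ {\sl carries\/} a measure $\mu$ if $X$ contains a nonempty relatively open subset of $\supp\mu$. Say that $\mu$ is {\sl $t$-Frostman\/} if $\mu(B(x,\rho))\le C\rho^t$ for some $C$, all $x$ and all small $\rho$. With the conventions $\sup\varnothing=\dim\varnothing=0$, put
$$\DC(X)=\sup\{t\ge0 : X\text{ carries an absolutely friendly $t$-Frostman measure}\}.$$
We give the group of $C^1$ diffeomorphisms $f$ of $\rd$ the topology of locally uniform convergence of $f$, $f^{-1}$ and their derivatives. It is completely metrizable, and `generic' refers to Baire category.

\begin{thm}\label{smooth}
Let $X\subset\rd$ be $\sigma$-compact.
\begin{itemize}
\item[(a)] If $U\supset X$ is open, the $f_i$ are $C^1$ diffeomorphisms of $U$ onto open subsets of $\rd$, and the $S_i$ are HAW, then the set
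\begin{equation}\label{inters}
X\cap\bigcap_{i=1}^\infty f_i^{-1}(S_i)
\end{equation}
has dimension at least $\DC(X)$.
\item[(b)] For a generic $C^1$ diffeomorphism $f$ of $\rd$,
$$\dim\big(X\cap f^{-1}(\BA_d)\big)=\DC(X).$$
If $X$ has no hyperplane diffuse subset, this set is generically empty.
\end{itemize}
\end{thm}

Bi-Lipschitz maps call for a different class of measures. Call $x\in\supp\mu$ an {\sl $s$-slow point\/} of $\mu$ if there is $C$ such that for every $T>1$ one can find $0<\rho<1/T$ with
$$\mu\big(B(x,R)\big)\le C(R/r)^s\mu\big(B(x,r)\big)\quad\text{whenever }\rho/T\le r\le R\le\rho .$$
Call $\mu$ {\sl supercritical\/} if it is Federer and, for some $s>d-1$, has no $s$-slow points. For instance, a $\delta$-Ahlfors regular measure is supercritical exactly when $\delta>d-1$. Put
$$\DL(X)=\sup\{t\ge0 : X\text{ carries a supercritical $t$-Frostman measure}\}.$$

\begin{thm}\label{lip}
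Let $d\ge2$ and let $X\subset\rd$ be Borel.
\begin{itemize}
\item[(a)] If $U\supset X$ is open, the $f_i:U\to\rd$ are bi-Lipschitz, and the $S_i$ are HAW, then the set \eqref{inters} has dimension at least $\DL(X)$. It is nonempty if $X$ carries a supercritical measure.
\item[(b)] There are bi-Lipschitz homeomorphisms $f_1,f_2,\dots$ of $\rd$ with
$$\dim\Big(X\cap\bigcap_{i=1}^\infty f_i^{-1}(\BA_d)\Big)=\DL(X).$$
If $X$ carries no supercritical measure, this set can be made empty.
\end{itemize}
\end{thm}

Taking $X=K\cap U$ gives the following criterion.

\begin{cor}\label{criterion}
Let $K\subset\rd$ be closed. Then $\BA_d$ is strongly $C^1$ incompressible on $K$ if and only if $\DC(K\cap U)=\dim(K\cap U)$ for all open $U$. For $d\ge2$, it is strongly incompressible on $K$ if and only if $\DL(K\cap U)=\dim(K\cap U)$ for all open $U$. If $\BA_d$ has either property, then so does every HAW set.
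\end{cor}

In particular, we can say exactly when the theorem of \cite{BFKRW} extends to bi-Lipschitz maps.

\begin{cor}\label{regular}
Let $d\ge2$ and let $K$ be the support of a $\delta$-Ahlfors regular measure. If $\delta>d-1$, then $\BA_d$ is strongly incompressible on $K$. If $\delta\le d-1$, then $K\cap\bigcap_i f_i^{-1}(\BA_d)=\varnothing$ for some bi-Lipschitz homeomorphisms $f_1,f_2,\dots$ of $\rd$.
\end{cor}

Two of these statements are close to earlier work. Theorem \ref{smooth}(a) is essentially a combination of \cite{BFKRW} with the dimension estimate of Kleinbock and Weiss \cite[\S5]{KW2}. The case $\delta>d-1$ of Corollary \ref{regular} is within the scope of the theory of Cantor winning sets \cite{BH,BHNS}. The new results are parts (b) of both theorems, and Theorem \ref{lip}(a) in its full generality. The latter gives strong incompressibility on certain sets of arbitrarily small positive dimension (\S\ref{small}). The closest earlier converse is due to Beresnevich, Nesharim and Yang \cite{BNY}, following \cite{BHNS}: a Borel set is HAW if it meets every hyperplane diffuse set. There the HAW set avoiding a given fractal is the complement of that fractal. Here it has to be made of images of $\BA_d$, and dimension has to be controlled as well.

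The lower bounds are proved in \S\ref{games}. In \S\ref{pert} we show that a small perturbation of $\rd$ lets all badly approximable vectors with a given constant avoid prescribed hyperplanes simultaneously. Together with a variant of Frostman's lemma, this yields Theorem \ref{smooth} in \S\ref{meas}. Theorem \ref{lip} is completed in \S\ref{det}. The last section contains an example, a negative result for quasiconformal maps, and some questions.

\section{Games played on trees}\label{games}

Balls are closed, hyperplanes are affine, and $A^{(\ve)}$ is the closed $\ve$-neighborhood of $A$. Measures are nonzero, locally finite and Borel. A measure $\mu$ is {\sl Federer}, {\sl $\delta$-Ahlfors regular}, or {\sl absolutely decaying with exponent $\gamma>0$\/} if, respectively,
\begin{gather*}
\mu(B(x,2\rho))\le C\mu(B(x,\rho)),\qquad C^{-1}\rho^\delta\le\mu(B(x,\rho))\le C\rho^\delta,\\
\mu\big(B(x,\rho)\cap\cl^{(\ve\rho)}\big)\le C\ve^\gamma\mu(B(x,\rho))
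\end{gather*}
for some $C,\rho_0>0$, all $x\in\supp\mu$, $0<\rho\le\rho_0$, $\ve>0$ and all hyperplanes $\cl$. It is {\sl absolutely friendly\/} if it is Federer and absolutely decaying. A nonempty closed set $F$ is {\sl $\beta$-diffuse\/} if $F\cap B(x,\rho)\not\subset\cl^{(\beta\rho)}$ for all $x\in F$, $0<\rho\le\beta$ and all $\cl$. It is {\sl hyperplane diffuse\/} if this holds for some $\beta>0$. The support of an absolutely decaying measure is hyperplane diffuse \cite[Proposition 5.1]{BFKRW}.

In the hyperplane absolute game with parameter $0<\beta<1/3$, Bob opens with any ball. When he has played a ball $B$ of radius $\rho$, Alice deletes a set $\cl^{(\ve\rho)}$ with $0<\ve\le\beta$. Bob then plays a ball of radius at least $\beta\rho$ in what remains of $B$. A set $S$ is {\sl HAW\/} if, for every $\beta$, Alice can force the intersection of Bob's balls to meet $S$. The set $\BA_d$ is HAW \cite[Theorem 2.5]{BFKRW}.

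We will use a discrete form of slowness. Given $0<\omega<1$, call a sequence $(p_k)$ in $(0,1]$ {\sl $s$-slow\/} if there are a constant $C$ and arbitrarily long intervals $J\subset\N$ such that
$$\prod_{k\in I}p_k\ge C^{-1}\omega^{s|I|}\quad\text{for all intervals }I\subset J .$$
If $\mu$ is Federer and $\mu(B(x,\omega^k))\asymp p_1\cdots p_k$, then $x$ is $s$-slow if and only if $(p_k)$ is. (The intervals $J$ can be moved arbitrarily far out by discarding their first halves.)

For the rest of this section let $\mu$ be a Federer measure carried by $X$, and let $U\supset X$ be open. By \cite[Theorem 2.1]{KRS} there are $\omega,c_1\in(0,1)$ and a nested sequence of Borel partitions of $\supp\mu$ such that each cell $Q$ of the $k$th partition has a point $x_Q$ with
$$\supp\mu\cap B(x_Q,c_1\rho_Q)\subset Q\subset B(x_Q,\rho_Q),\qquad\rho_Q=\omega^k .$$
Cells of different levels are regarded as distinct. Choose a small cell $Q_0$ for which $B_0=B(x_{Q_0},\rho_{Q_0})$ lies in $U$ and $B_0\cap\supp\mu\subset X$. We consider only $Q_0$ and its descendants.

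The points $x_Q$ of one level are $c_1\rho_Q$-separated. The Federer property gives $\mu(Q)\asymp\mu(B(x,\rho_Q))$ for $x\in\overline Q$. It also gives $\kappa>0$ such that every child of a cell $Q$ has measure at least $\kappa\mu(Q)$. A {\sl chain\/} is a sequence of cells, each a child of the preceding one. An infinite chain converges to a point of $X$, and the discrete form of slowness shows the following.
\begin{itemize}
\item[$(*)$] Fix $n$. If an infinite chain contains arbitrarily many consecutive blocks of $n$ steps, along each of which the measure is multiplied by at least $\omega^{sn}$, then its limit is $s$-slow.
\end{itemize}

A {\sl tree\/} $\cT$ is the set of cells in a nonempty family of infinite chains with a common first cell, its root. The limits of all infinite chains in $\cT$ form a nonempty compact set $[\cT]\subset X$. For $Q\in\cT$ let $\cT_n(Q)$ be the set of members of $\cT$ lying $n$ generations below $Q$. Call $\cT$ {\sl $\theta$-heavy\/} if for some $A$
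\begin{equation}\label{heavy}
\sum_{P\in\cT_n(Q)}\mu(P)\ge A^{-1}\omega^{\theta n}\mu(Q)\quad\text{for all }Q\in\cT,\ n\in\N .
\end{equation}
It suffices to check this with $A=1$ and a single value $n=M$, for those $Q$ whose depth below the root is divisible by $M$. Indeed, the two incomplete blocks which occur in the general case cost at most a factor $\kappa^{2M}$.

\begin{lem}\label{avoid}
If $\mu$ is $t$-Frostman, $\dim Z<t$ and $\theta>0$, then there is a $\theta$-heavy tree $\cT$ with $[\cT]\cap Z=\varnothing$.
\end{lem}

\begin{proof}
Take $t'$ with $\dim Z<t'<t$, and $M$ with $\omega^{\theta M}\le1/2$ and $\omega^{(t-t')M}\le1/2$. We use cells $P$ whose depth below $Q_0$ is a multiple $m(P)M$ of $M$. They satisfy $2^{m(P)}\mu(P)\le C\rho_P^{t'}$. A set of diameter at most $\omega^k$ meets the closures of boundedly many cells of level $k$. Hence there is a family $\cG$ of such cells, with $\sum_{P\in\cG}\rho_P^{t'}$ as small as we please, which meets every chain from $Q_0$ converging to a point of $Z$. Put
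$$\Phi(Q)=\sum_P 2^{m(P)-m(Q)}\mu(P)/\mu(Q),$$
summing over those $P\in\cG$ which equal $Q$ or descend from it. We may assume $\Phi(Q_0)<1$. If $\Phi(Q)<1$, then $Q\notin\cG$, and the $\mu$-average of $\Phi$ over the cells $M$ generations below $Q$ is $\Phi(Q)/2$. So those with $\Phi<1$ have total measure at least $\mu(Q)/2$. Keeping these cells at each stage produces the required tree.
\end{proof}

Let $f$ be $\Lambda$-Lipschitz on $B_0$. Say that a cell $P$ {\sl avoids\/} a hyperplane $\cl$ if $\dist(f(x_P),\cl)>2\Lambda\rho_P$.

\begin{lem}\label{escape}
Let $\cT$ be $\theta$-heavy, and assume one of the following:
\begin{itemize}
\item[(i)] $f$ is a $C^1$ diffeomorphism on $U$ and $\mu$ is absolutely decaying with exponent $\gamma>\theta$;
\item[(ii)] $f$ is bi-Lipschitz and $\mu$ has no $s$-slow points, where $s>d-1+\theta$.
\end{itemize}
Then there are $R\in\cT$ and $N\in\N$ such that, for each $Q\in\cT$ equal to or below $R$ and each hyperplane $\cl$, some member of $\cT_N(Q)$ avoids $\cl$.
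\end{lem}

\begin{proof}
Suppose that no member of $\cT_N(Q)$ avoids $\cl$.

(i) The map $f$ sends all members of $\cT_N(Q)$ into $\cl^{(3\Lambda\omega^N\rho_Q)}$. If $\rho_Q$ is small enough in terms of $N$, then on $Q$ the map $f$ differs from its affine approximation at $x_Q$ by at most $\omega^N\rho_Q$. The members of $\cT_N(Q)$ then lie within $C\omega^N\rho_Q$ of a hyperplane, so their total measure is at most $C'\omega^{\gamma N}\mu(Q)$. Here $C$ and $C'$ do not depend on $N$. For large $N$ this contradicts \eqref{heavy}. Fix such an $N$ and take $R$ small enough.

(ii) Every $P\in\cT_j(Q)$ with $j\le N$ contains a member of $\cT_N(Q)$, so $\dist(f(x_P),\cl)\le3\Lambda\rho_P$. Let $P\in\cT_j(Q)$ with $0\le j\le N-n$. The points $f(x_{P'})$, $P'\in\cT_n(P)$, lie in
$$B\big(f(x_P),\Lambda\rho_P\big)\cap\cl^{(3\Lambda\omega^n\rho_P)},$$
and they are separated by a fixed multiple of $\omega^n\rho_P$. So there are at most $C\omega^{-(d-1)n}$ of them, where $C$ depends only on $f$, $c_1$ and $d$. By \eqref{heavy}, some $P'\in\cT_n(P)$ satisfies
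$$\mu(P')\ge(AC)^{-1}\omega^{(d-1+\theta)n}\mu(P)\ge\omega^{sn}\mu(P),$$
provided $n$ is a sufficiently large constant, independent of $Q$ and $N$. Thus $\cT$ has a chain starting at $Q$ made of $\lfloor N/n\rfloor$ blocks as in $(*)$.

If the conclusion failed, such a $Q$ would exist at or below every $R\in\cT$, for every $N$. Joining the resulting chains one after another, with $N\to\infty$, would give an $s$-slow point.
\end{proof}

\begin{lem}\label{prune}
Under the assumptions of Lemma \ref{escape}, let $S$ be HAW and $\theta'>\theta$. Then there is a $\theta'$-heavy tree $\cT'\subset\cT$ with $f([\cT'])\subset S$.
\end{lem}

\begin{proof}
Take $R$ and $N$ from Lemma \ref{escape}. Choose $M>N$ so large that $\beta=\omega^M\le\omega^N/4$ and $\kappa^NA^{-1}\omega^{\theta M}\ge\omega^{\theta'M}$. Fix a winning strategy for Alice with parameter $\beta$ and target $S$. To a cell $Q$ attach the ball $B_Q=B(f(x_Q),2\Lambda\rho_Q)$.

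We build $\cT'$ from the root $R$, adding $M$ generations at a time, so that the balls attached to every $M$th cell of a chain form a legal play of Bob against this strategy. Suppose $Q$ has been reached and Alice answers $B_Q$ with a neighborhood of $\cl$. Choose $P\in\cT_N(Q)$ avoiding $\cl$, and keep all $Q'\in\cT_{M-N}(P)$. The ball $B_{Q'}$ has radius $2\Lambda\beta\rho_Q$ and lies in $B_Q$. Moreover
$$\dist(f(x_{Q'}),\cl)>\Lambda\rho_P\ge4\Lambda\beta\rho_Q,$$
so $B_{Q'}$ is a legal move. The cells kept have total measure at least $\omega^{\theta'M}\mu(Q)$, so $\cT'$ is $\theta'$-heavy. For $x\in[\cT']$ the point $f(x)$ is the outcome of a play won by Alice, and hence lies in $S$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{smooth}(a) and \ref{lip}(a)]
Let $Z$ be the set \eqref{inters}, and let $X$ carry a measure $\mu$ of the relevant class. Choose $0<\theta_0<\theta_1<\cdots$, all smaller than $\gamma$ in the first case and than $s-d+1$ in the second. Given a $\theta_0$-heavy tree $\cT^0$, Lemma \ref{prune} provides nested $\theta_i$-heavy trees $\cT^i$ with $f_i([\cT^i])\subset S_i$. By compactness, $[\cT^0]$ meets $Z$. The tree of all cells is $\theta_0$-heavy, so $Z\ne\varnothing$. If $\mu$ is $t$-Frostman, then $\dim Z\ge t$ by Lemma \ref{avoid}.
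\end{proof}

\begin{proof}[Proof of Corollary \ref{regular}, assuming Theorem \ref{lip}]
If $\delta>d-1$, the given measure is supercritical and $\delta$-Frostman, and each nonempty $K\cap U$ carries it. Suppose $\delta\le d-1<s$, and let $\mu$ be any Federer measure carried by $K$. By the regularity of $K$, each cell has at most $C\omega^{-\delta n}$ descendants $n$ generations below it. Fix $n$ for which this is at most $\omega^{-sn}$, and pass repeatedly to the descendant of largest measure. By $(*)$ the limit is $s$-slow. So $K$ carries no supercritical measure.
\end{proof}

\section{Perturbations of badly approximable vectors}\label{pert}

By Khintchine's transference principle \cite[Chapter IV]{S2}, $\BA_d$ is the union, over $0<c\le1$, of the closed sets
$$E_c=\{x\in\rd : |q\cdot x+p|\ge c\|q\|^{-d}\text{ for all }q\in\Z^d\ssm\{0\},\ p\in\Z\}.$$
A hyperplane is {\sl rational\/} if it has an equation $q\cdot x+p=0$ with $q,p$ as above. Its {\sl height\/} is the least possible $\|q\|$. Thus
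\begin{equation}\label{gap}
\dist(E_c,\cl)\ge c\,h^{-d-1}\quad\text{if $\cl$ is rational of height $h$.}
\end{equation}

\begin{lem}\label{rational}
Given $c$ and $0<\ve\le1/2$, there are $H\ge1$ and $\eta=\eta(c,\ve)\in(0,1]$ with the following property. Let $x\in E_c$, $0<r\le1$, $v_0\in\R$, and let $v\in\rd$ be a unit vector. Then there is $(a_0,a)\in\R\times\rd$ within $\ve$ of $(v_0,v)$ such that the zero set of
$$\psi(y)=a_0r+a\cdot(y-x)$$
is a rational hyperplane of height at most $Hr^{-1/(d+1)}$, and $|\psi|\ge\eta r$ on $E_c$.
\end{lem}

\begin{proof}
Put $T=r^{-1/(d+1)}\ge1$. The vectors $\big(T^d(q\cdot x+p),\,q/T\big)$, with $(p,q)\in\Z^{d+1}$, form a unimodular lattice. Since $x\in E_c$, its nonzero vectors have norm at least $c^{1/(d+1)}$. By Mahler's compactness criterion, its covering radius is at most some $R=R(c)\ge1$. Choose a lattice vector within $R$ of $(R/\ve)(v_0,v)$, and let $(a_0,a)$ be $\ve/R$ times this vector. Then $1/2\le\|a\|\le2$, so $0<\|q\|\le2RT/\ve$. Also
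$$\psi(y)=\frac{\ve}{RT}(q\cdot y+p).$$
Take $H=2R/\ve$. By \eqref{gap} we may take $\eta=cH^{-d-1}/2$.
\end{proof}

Our perturbations are glued from affine pieces, in the manner of Whitney's extension theorem.

\begin{lem}\label{glue}
For each $A\ge1$ there is $C_0=C_0(A,d)\ge1$ with the following property. Let $0<\lambda\le1/4$ and $\tau>0$. Suppose $E\subset\rd$ has nested partitions, indexed by $k\ge1$, whose pieces of level $k$ have diameter at most $A\lambda^k$ and mutual distances at least $\lambda^k/A$. Suppose each piece $P$ of level $k$ is given a point $x_P\in P$ and an affine map $u_P:\rd\to\rd$ with
\begin{equation}\label{jets}
\|Du_P\|\le\tau,\qquad\|u_P(x_P)-u_{P^+}(x_P)\|\le\tau\lambda^k .
\end{equation}
Here $P^+$ is the parent of $P$, and $u_{P^+}=0$ if $k=1$. Then there is a $C_0\tau$-Lipschitz map $u:\rd\to\rd$ with $\sup\|u\|\le C_0\tau$ and
\begin{equation}\label{tail}
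\|u-u_P\|\le C_0\tau\lambda^{k+1}\quad\text{on each piece $P$ of level $k$.}
\end{equation}
If $u_P=u_{P^+}$ at all but finitely many levels, then $u$ is smooth.
\end{lem}

\begin{proof}
For $P$ of level $k$ take a smooth $\varphi_P:\rd\to[0,1]$ which equals $1$ on $P^{(\lambda^k/(8A))}$, is supported in $P^{(\lambda^k/(4A))}$, and has gradient at most $C_dA\lambda^{-k}$. The supports at one level are uniformly separated, and $\varphi_{P^+}=1$ near $\supp\varphi_P$. Put
$$u^n=\sum_{P\text{ of level}\,\le n}\varphi_P\,(u_P-u_{P^+}).$$
By \eqref{jets}, $\|u_P-u_{P^+}\|\le5A\tau\lambda^k$ on $\supp\varphi_P$. Hence $u^n$ converges uniformly to a map $u$, with $\|u-u^n\|\le7A\tau\lambda^{n+1}$ for $n\ge0$. Since $u^k=u_P$ on $P$, this gives \eqref{tail} and the bound on $\sup\|u\|$.

Given $y\in\rd$, let $P$ be the deepest piece of level at most $n$ with $y\in\supp\varphi_P$. If there is none, $u^n$ vanishes near $y$. Otherwise the sum telescopes near $y$ to $u_{P^+}+\varphi_P(u_P-u_{P^+})$. So $\|Du^n(y)\|\le\tau+5C_dA^2\tau$, which gives the Lipschitz bound.
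\end{proof}

\begin{prop}\label{dodge}
Given $c$ and $0<\ve\le1/2$, there is $0<\beta\le1/4$ with the following property. Let $0<\lambda\le\beta$ and $n\in\N\cup\{\infty\}$. Let a hyperplane $\cl_k(\xi)$ be given for every $1\le k<n$ and $\xi\in\rd$. Then there is a map $g=\id+u$, where $u$ is $\ve$-Lipschitz, bounded by $\ve$, and smooth if $n<\infty$, such that for all $x\in E_c$ and $1\le k<n$ some $\xi$ satisfies
$$\|g(x)-\xi\|\le\lambda^k/4\quad\text{and}\quad\dist\big(g(x),\cl_k(\xi)\big)>\beta\lambda^k .$$
\end{prop}

\begin{proof}
Let $\eta_0=\eta(c,1/8)$ and $0<r\le1$. We claim that points $x,y\in E_c$ with $\|y-x\|\ge r$ cannot be joined by a finite sequence in $E_c$ with steps at most $\eta_0r$. Apply Lemma \ref{rational} with accuracy $1/8$, $v_0=-1/2$ and $v=(y-x)/\|y-x\|$. The function $\psi$ is $9/8$-Lipschitz, and $\psi(x)<0<\psi(y)$. As $|\psi|\ge\eta_0r$ on $E_c$, it cannot change sign in one step. This proves the claim.

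Let the pieces of level $k$ be the classes of points of $E_c$ which can be so joined with steps at most $\eta_0\lambda^k/8$. They have diameter at most $\lambda^k/8$, and Lemma \ref{glue} applies to them with $A=8/\eta_0$, whatever $\lambda\le1/4$ is. Put
$$\tau=\ve/(100C_0),\qquad\eta=\eta(c,\tau),\qquad\beta=\eta/4 .$$

Choose $x_P\in P$ arbitrarily and define $u_P$ by induction on the level $k$. For $k\ge n$ put $u_P=u_{P^+}$. For $k<n$ put $r=\lambda^k$ and $\xi=x_P+u_{P^+}(x_P)$, and write
$$\cl_k(\xi)=\{y : v_0r+v\cdot(y-\xi)=0\},\qquad\|v\|=1 .$$
Apply Lemma \ref{rational} at $x_P$ with accuracy $\tau$, and set
$$u_P(y)=u_{P^+}(x_P)+\big((a_0-v_0)r+(a-v)\cdot(y-x_P)\big)v .$$
Then \eqref{jets} holds, and
$$v_0r+v\cdot\big(x+u_P(x)-\xi\big)=a_0r+a\cdot(x-x_P)=\psi(x).$$
So for $x\in P$ the point $x+u_P(x)$ is at distance at least $\eta r$ from $\cl_k(\xi)$. It is also within $r/8+2\tau r$ of $\xi$. Take $u$ from Lemma \ref{glue}. By \eqref{tail}, $g(x)$ is within $\beta r/100$ of $x+u_P(x)$, and both inequalities follow.
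\end{proof}

For an odd integer $b\ge5$, let $\cC_b$ be the set of points of $\rd$ such that the fractional part of every coordinate has all its base $b$ digits in $\{1,\dots,b-2\}$.

\begin{cor}\label{straight}
For each $c$ there are an odd $b\ge5$ and a bi-Lipschitz homeomorphism $g$ of $\rd$ with $g(E_c)\subset\cC_b$.
\end{cor}

\begin{proof}
Use Proposition \ref{dodge} with $\ve=1/2$, $n=\infty$ and $1/\lambda$ an odd integer. For $k\equiv j\pmod d$, $1\le j\le d$, let $\cl_k(\xi)$ be a hyperplane closest to $\xi$ among $\{y_j=m\lambda^k\}$, $m\in\Z$. The others are at distance at least $\lambda^k/2$ from $\xi$. Hence $\dist(g(x)_j,\lambda^k\Z)\ge\lambda^{k+1}$ for $x\in E_c$ and such $k\ge1$. As the grids are nested, $\dist(g(x)_j,\lambda^k\Z)\ge\lambda^{k+d+1}$ for all $j$ and all $k\ge0$. Take $b=\lambda^{-d-2}$.
\end{proof}

\section{Measures and the proof of Theorem \ref{smooth}}\label{meas}

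We adapt the proof of Frostman's lemma by flows on trees, deleting a neighborhood of a hyperplane at every vertex. Let $X$ be compact, $t\ge0$, $0<\beta<1$ and $0<\lambda\le\beta/30$. For $k\ge1$ let $Z_k$ be a maximal $\lambda^k$-separated subset of $X$. We regard these finite sets as disjoint. The {\sl children\/} of $z\in Z_k$ are the points of $Z_{k+1}\cap B(z,3\lambda^k)$. Let $W(z,\cl)$ be the set of children of $z$ outside $\cl^{(\beta\lambda^k/2)}$.

Define $V_n=\lambda^{tn}$ on $Z_n$ and, going backwards,
\begin{equation}\label{rec}
V_n(z)=\min\Big\{\lambda^{tk},\ \min_{\cl}\sum_{w\in W(z,\cl)}V_n(w)\Big\},\qquad z\in Z_k,\ k<n .
\end{equation}
These numbers decrease with $n$. Only finitely many sets $W(z,\cl)$ occur for each $z$, so the limit $V$ also satisfies \eqref{rec}.

\begin{lem}\label{cut}
For $z\in Z_k$ and $n\ge k$ there is a finite family of balls, with radii $r_i$ satisfying $\sum r_i^t\le V_n(z)$, whose union meets every $\beta$-diffuse set $F\subset X$ that meets $B(z,\lambda^k)$.
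\end{lem}

\begin{proof}
Use downward induction on $k$. If $V_n(z)=\lambda^{tk}$, take the ball $B(z,\lambda^k)$. Otherwise let $\cl$ attain the minimum in \eqref{rec}. A set $F$ as above has a point $y\in B(z,2\lambda^k)\ssm\cl^{(\beta\lambda^k)}$. A point of $Z_{k+1}$ within $\lambda^{k+1}$ of $y$ belongs to $W(z,\cl)$. So the union of the families attached to the points of $W(z,\cl)$ will do.
\end{proof}

\begin{lem}\label{flow}
Let $A=2\cdot21^d$. If $V(z_1)>0$ for some $z_1\in Z_1$, then $X$ contains the support of an absolutely friendly measure which is Frostman with exponent $t-\log A/\log(1/\lambda)$.
\end{lem}

\begin{proof}
Let $N$ be an upper bound for the number of children of a point. Take $z\in Z_k$ with $V(z)>0$, and let $W$ be the set of its children $w$ with $V(w)\ge V(z)/(2N)$. By \eqref{rec},
\begin{equation}\label{half}
\sum_{w\in W\cap W(z,\cl)}V(w)\ge V(z)/2\quad\text{for every }\cl .
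\end{equation}
Select a point of $W$ with largest $V$, discard the points within $10\lambda^{k+1}$ of it, and repeat until none are left. Let $Y(z)$ be the set of selected points. Each selection removes at most $21^d$ points, so $\sum_{y\in Y(z)}V(y)\ge V(z)/A$. Let $p_z$ be the probability vector on $Y(z)$ proportional to $\min\{V(y),V(z)\}$. These weights have sum between $V(z)/A$ and $NV(z)$. Hence, with $\kappa=1/(2N^2)$,
\begin{equation}\label{prob}
\kappa\le p_z(y)\le A\,V(y)/V(z).
\end{equation}

Start from $z_1$ and choose $z_{k+1}\in Y(z_k)$ at random according to $p_{z_k}$. Let $\mu$ be the law of the limit of this path, and let $F\subset X$ be its support. For a finite path $\sigma=(z_1,\dots,z_k)$, let $F_\sigma$ be the set of limits of its extensions. Then $F_\sigma\subset B(z_k,4\lambda^k)$. Looking at the first place where two paths differ, we see that the sets $F_\sigma$ of level $k$ are more than $2\lambda^k$ apart. Therefore, for $x\in F_\sigma$ and $\lambda^{k+1}<\rho\le\lambda^k$,
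\begin{equation}\label{balls}
F\cap B(x,2\rho)\subset F_\sigma\quad\text{and}\quad\mu(B(x,\rho))\ge\kappa^2\mu(F_\sigma).
\end{equation}
So $\mu$ is Federer. By \eqref{prob}, $\mu(F_\sigma)\le A^k\lambda^{tk}/V(z_1)$, which gives the Frostman bound.

Finally let $\cl$ be a hyperplane. By \eqref{half}, some $y\in Y(z_k)$ is at distance more than $\beta\lambda^k/2-10\lambda^{k+1}$ from $\cl$. As $\beta\ge30\lambda$, the set $F_{\sigma y}$ misses $\cl^{(\lambda^{k+1})}$. Applying this at $j$ successive levels gives
$$\mu\big(F_\sigma\cap\cl^{(\lambda^{k+j})}\big)\le(1-\kappa)^j\mu(F_\sigma).$$
Together with \eqref{balls}, this shows that $\mu$ is absolutely decaying.
\end{proof}

\begin{prop}\label{separate}
If $X$ is compact and has no hyperplane diffuse subset, then $f(X)\cap\BA_d=\varnothing$ for a generic $C^1$ diffeomorphism $f$.
\end{prop}

\begin{proof}
Fix $c$ and $0<\ve\le1/2$. We first find a smooth $g$ with $\|g-\id\|\le\ve$ and $\|Dg-I\|\le\ve$ everywhere, such that $g(E_c)\cap X=\varnothing$. Take $\beta$ from Proposition \ref{dodge}, $\lambda=\beta/30$ and $t=0$. By Lemma \ref{flow}, $V$ vanishes on $Z_1$. Since $V_n$ takes only the values $0$ and $1$, we can fix $n$ such that $V_n$ vanishes on $Z_1$.

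Call $z$ {\sl null\/} if $V_n(z)=0$. No point of $Z_n$ is null. For each null $z$ there is a hyperplane $\cl_z$ such that all points of $W(z,\cl_z)$ are null. If there is a null $z\in Z_k$ within $3\lambda^k/2$ of $\xi$, choose one and put $\cl_k(\xi)=\cl_z$. Otherwise choose $\cl_k(\xi)$ arbitrarily. Let $g$ be given by Proposition \ref{dodge}.

Suppose $y\in g(E_c)\cap X$. We show by induction that for each $k\le n$ some null point of $Z_k$ lies within $\lambda^k$ of $y$. This is clear for $k=1$. Assume it for some $k<n$, and take $\xi$ as in the proposition. Then $\cl_k(\xi)=\cl_z$ for a null $z\in Z_k$ with $\|z-y\|\le2\lambda^k$, and $\dist(y,\cl_z)>\beta\lambda^k$. So a point of $Z_{k+1}$ within $\lambda^{k+1}$ of $y$ lies in $W(z,\cl_z)$ and is null. At $k=n$ we reach a contradiction.

Next, a $C^1$ diffeomorphism $h$ takes compact hyperplane diffuse sets to hyperplane diffuse sets. Indeed, let $F$ be compact and $\beta$-diffuse, and let $\Lambda$ bound $\|Dh\|$ and $\|(Dh)^{-1}\|$ on $F$. Let $h_x$ be the affine approximation to $h$ at $x\in F$. Given $\cl$ and a small $\rho$, choose $y\in F\cap B(x,\rho/(2\Lambda))$ at distance more than $\beta\rho/(2\Lambda)$ from $h_x^{-1}(\cl)$. Since $h(y)-h_x(y)=o(\rho)$ uniformly, $h(y)$ lies in $B(h(x),\rho)$ and at distance more than $\beta\rho/(4\Lambda^2)$ from $\cl$.

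Thus the first part of the proof applies to $f(X)$, for any $C^1$ diffeomorphism $f$. The resulting maps $g^{-1}\circ f$ send $X$ off $E_c$ and tend to $f$ as $\ve\to0$. So the open set $\{f : f(X)\cap E_c=\varnothing\}$ is dense. Intersect these sets over $c=1,1/2,1/3,\dots$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}(b)]
By part (a), only the upper bound and the last assertion need proof. For both we may assume that $X$ is compact, and the last assertion is then Proposition \ref{separate}.

Let $t>\DC(X)$ and $m\in\N$. For each $i\ge2$ take $\beta=1/i$, and take $\lambda\le\beta/30$ with $t-\log A/\log(1/\lambda)>\DC(X)$. By Lemma \ref{flow}, $V$ vanishes on $Z_1$. Lemma \ref{cut}, with $n$ large, gives finitely many balls whose union meets every $\beta$-diffuse subset of $X$, and for which the sum of the $t$th powers of the radii is less than $2^{-i-m}$.

Let $G_m$ be the union, over all $i$, of the concentric open balls of twice the radius. The compact set $X\ssm G_m$ has no hyperplane diffuse subset. By Proposition \ref{separate}, a generic $f$ satisfies $X\cap f^{-1}(\BA_d)\subset\bigcap_mG_m$. The latter set has dimension at most $t$. Now let $t$ decrease to $\DC(X)$ along a sequence.
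\end{proof}

\section{Determinacy and the proof of Theorem \ref{lip}}\label{det}

In this section $d\ge2$ and $b\ge5$ is odd. A {\sl cube\/} of level $k\ge0$ will mean a closed $b$-adic cube of side $b^{-k}$ which meets $\cC_b$. Each $y\in\cC_b$ lies in a unique cube $Q_k(y)$ of level $k$. A cube has $D=(b-2)^d$ children. Their union is a smaller concentric cube, which we call its {\sl core}. Distinct cores of level $k$ are at least $2b^{-k-1}$ apart. Let $x_Q$ be the center of $Q$, and let $M_Q$ be the hyperplane through $x_Q$ orthogonal to $e_d$. A child $P$ of $Q$ is a {\sl middle\/} cube if $M_P=M_Q$. Each cube has $(b-2)^{d-1}$ middle children.

\begin{prop}\label{mark}
Suppose at most $(b-2)^{d-1}$ children of each cube are marked. Then there is a bi-Lipschitz homeomorphism $f$ of $\rd$ such that $f(y)\notin\BA_d$ whenever $y\in\cC_b$ and the sequence $(Q_k(y))$ has arbitrarily long runs of consecutive marked cubes.
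\end{prop}

\begin{proof}
We first move the marked cubes to the middle, by a rearrangement like that of Mattila and Saaranen \cite[\S4]{MS}. We then move the hyperplanes $M_Q$ onto rational ones.

{\it Step 1.} Every permutation of the children of $[0,1]^d$ is realized by a diffeomorphism $\Phi$ which is supported in the interior of the core of $[0,1]^d$ and is a translation on the core of each child. To see this, move the centers of the children to their destinations along smooth paths in that interior, without collisions. This is possible because $d\ge2$. Integrating a time-dependent vector field which is constant near each moving point gives a diffeomorphism $\Theta$ which is a translation near each center. Let $\Psi$ be a diffeomorphism, supported near the cores of the children, which contracts each of them about its center by the same small factor. Then $\Phi=\Psi^{-1}\Theta\Psi$ works. Fix one $\Phi$ for each of the finitely many permutations.

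In each cube choose a permutation taking marked children to middle ones. Let $h_k$ act on each cube of level $k$ by the rescaled copy of the corresponding $\Phi$, and as the identity elsewhere. Put $h^{(n)}=h_0\circ\dots\circ h_n$.

Given $z\in\rd$, let $k\le n$ be the largest level at which $z$ lies in a core. If there is none, $h^{(n)}$ is the identity near $z$. Otherwise the maps $h_j$ with $k<j\le n$ are the identity near $z$, the map $h_k$ preserves that core, and $h_0\circ\dots\circ h_{k-1}$ is a translation on it. Thus
\begin{equation}\label{chain}
Dh^{(n)}(z)=Dh_k(z).
\end{equation}
So the $h^{(n)}$ are uniformly bi-Lipschitz. Since $h_n$ moves points by at most $\sqrt d\,b^{-n}$, they converge uniformly to a bi-Lipschitz homeomorphism $h$. For $y\in\cC_b$, the $(k+1)$st digit vector of $h(y)$ is obtained from that of $y$ by the permutation chosen in $Q_k(y)$. Hence $h(y)\in\cC_b$, and $Q_k(h(y))$ is a middle cube whenever $Q_k(y)$ is marked.

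{\it Step 2.} Apply Lemma \ref{glue} to the partitions of $\cC_b$ by cubes, with $\lambda=1/b$, the points $x_Q\in\cC_b$, and $\tau=1/(2C_0)$. Call a cube $Q$ of level $k\ge1$ {\sl fresh\/} if $k=1$ or $Q$ is not a middle cube. If $Q$ is not fresh, put $u_Q=u_{Q^+}$. If it is, put $r=b^{-k}$ and $\xi=x_Q+u_{Q^+}(x_Q)$, and consider the hyperplanes
\begin{equation}\label{allowed}
\{z : (z-\xi)_d=\alpha r+w\cdot(z-\xi)\},\qquad|\alpha|\le\tau,\quad\|w\|\le\tau,\quad w_d=0 .
\end{equation}
Some of them are rational. Let $\cl_Q$ be a rational one of least height and, with its parameters $\alpha$ and $w$, put
$$u_Q(z)=u_{Q^+}(x_Q)+\big(\alpha r+w\cdot(z-x_Q)\big)e_d .$$
Then \eqref{jets} holds, and $\id+u_Q$ maps $M_Q$ onto $\cl_Q$. The lemma gives a bi-Lipschitz homeomorphism $g=\id+u$.

Suppose $y\in\cC_b$, $g(y)\in E_c$, and $Q=Q_k(y)$ is fresh. By \eqref{tail}, $\|g(y)-\xi\|\le4\sqrt d\,r$. Apply Lemma \ref{rational} at $g(y)$ with $v=e_d$, $v_0=(g(y)-\xi)_d/r$ and $\ve=\tau/(10\sqrt d)$. The resulting function is $\psi(z)=a\cdot(z-\xi)+\psi(\xi)$, where $\|a-e_d\|\le\ve$ and $|\psi(\xi)|\le5\sqrt d\,\ve r$. Dividing by $a_d\ge1/2$ shows that its zero set has the form \eqref{allowed}. So $\cl_Q$ has height at most $Hr^{-1/(d+1)}$, and \eqref{gap} gives
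$$\dist(g(y),\cl_Q)\ge cH^{-d-1}b^{-k}.$$

If $Q_{k+1}(y),\dots,Q_{k+m}(y)$ are middle cubes, then $u_{Q_{k+m}(y)}=u_Q$ and $\dist(y,M_Q)\le b^{-k-m}$. By \eqref{tail}, $\dist(g(y),\cl_Q)\le3b^{-k-m}$. Hence $b^m\le3H^{d+1}/c$. So the runs of middle cubes along $y$ are bounded whenever $g(y)\in\BA_d$, and $f=g\circ h$ is as required.
\end{proof}

The marks will be determined by measures on $\cC_b\cap[0,1]^d$. For such a measure $\pi$ of full support, write $\pi(P|Q)=\pi(P)/\pi(Q)$ when $P\subset Q$. The {\sl transition sequence\/} of $\pi$ at $y$ is $\big(\pi(Q_k(y)|Q_{k-1}(y))\big)_{k\ge1}$. Slowness of sequences now refers to $\omega=1/b$. The next proof uses a variant of Martin's measure game, for which see \cite{CFJSS}; compare also the dimension game of \cite{DFSU2}.

\begin{lem}\label{dual}
Let $t\ge0$, and let $X\subset\cC_b\cap[0,1]^d$ be a Borel set which carries no supercritical $t$-Frostman measure. Then there are probability measures $\pi_1,\pi_2,\dots$ with support $\cC_b\cap[0,1]^d$, and a set $Z$ with $\dim Z\le t$, empty if $t=0$, such that the following holds. For each $y\in X\ssm Z$ there are infinitely many $m$ for which the transition sequence of $\pi_m$ at $y$ is $(d-1+2/m)$-slow.
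\end{lem}

\begin{proof}
Fix $m$, and choose $N\in\N$ with $1+D/N\le b^{1/m}$. Consider the following game, which starts at $[0,1]^d$. At move $k$, Bob names a probability vector on the children of the current cube, with entries in $N^{-1}\Z$. Alice then passes to a child whose probability $p_k$ is positive. The play determines a point $y$. Bob wins if
$$y\in X,\qquad\sup_k b^{tk}p_1\cdots p_k<\infty,\qquad(p_k)\text{ is not $(d-1+1/m)$-slow.}$$
Each move is chosen from a finite set and the winning condition is Borel. By Martin's theorem \cite{Ma}, one of the players has a winning strategy.

Suppose Bob has one. It defines a probability measure $\mu$ whose support is the set of outcomes of plays consistent with it. Thus $\supp\mu\subset X$. The cores are separated and the positive transition probabilities are at least $1/N$, so
$$\mu(B(y,b^{-k}))\asymp\mu(Q_k(y))=p_1\cdots p_k$$
uniformly for $y\in\supp\mu$. Hence $\mu$ is supercritical. The closed sets $\{y\in\supp\mu : \mu(Q_k(y))\le Cb^{-tk}\text{ for all }k\}$, $C\in\N$, cover $\supp\mu$. By Baire's theorem, one of them has nonempty relative interior. The restriction of $\mu$ to a suitable cube is then supercritical and $t$-Frostman, contrary to assumption.

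So Alice has a winning strategy. We attach inductively to each cube $Q$ a position which is consistent with this strategy and ends at $Q$. For a child $P$ of $Q$, consider those moves of Bob from that position which Alice answers with $P$. The point mass at $P$ is one of them. Let $q(P)\ge1/N$ be the least probability which such a move gives to $P$, and use a minimizing move to define the position attached to $P$.

If $\sum_P(q(P)-1/N)\ge1$, Bob would have a move giving every $P$ probability less than $q(P)$, and Alice's answer would contradict minimality. Thus $\sum_Pq(P)\le b^{1/m}$. Define $\pi_m$ by
$$\pi_m(P|Q)=q(P)\Big/\sum_{P'}q(P')\ \ge\ b^{-1/m}q(P).$$

Every $y\in X$ is the outcome of a play won by Alice, with $p_k=q(Q_k(y))$. Let $Y_m$ be the set of $y\in X$ for which $b^{tk}p_1\cdots p_k$ is unbounded. It is empty if $t=0$. Each of its points lies in arbitrarily small cubes $Q$, of levels $k$, with $\pi_m(Q)\ge b^{-(t+1/m)k}$. So $\dim Y_m\le t+1/m$. For $y\in X\ssm Y_m$ the sequence $(p_k)$ is $(d-1+1/m)$-slow, and so the transition sequence of $\pi_m$ is $(d-1+2/m)$-slow. Take $Z=\bigcup_j\bigcap_{m\ge j}Y_m$.
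\end{proof}

Proposition \ref{mark} can only exploit exponents below $d-1$, while Lemma \ref{dual} gives exponents slightly above it. We close this gap with one preliminary map, which lowers the exponents by an amount independent of $m$. For this the $\pi_m$ are mixed as in the fixed share algorithm of Herbster and Warmuth \cite{HW}.

\begin{proof}[Proof of Theorem \ref{lip}(b)]
Let $t\ge0$, and suppose that $X$ carries no supercritical $t$-Frostman measure. We will find countably many bi-Lipschitz homeomorphisms for which the intersection has dimension at most $t$, and is empty if $t=0$. This suffices: combine the families obtained for a sequence of values of $t$ decreasing to $\DL(X)$, and use part (a).

The conclusion we seek passes to countable unions of sets $X$. By including the identity among the maps, we may therefore assume that $X\subset E_c$ for some $c$. Both hypothesis and conclusion are invariant under bi-Lipschitz homeomorphisms. By Corollary \ref{straight}, after a further splitting and integer translations, we may assume that $X\subset\cC_b\cap[0,1]^d$. Take $\pi_m$ and $Z$ from Lemma \ref{dual}.

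{\it Mixtures.} Put $\theta=1/(8D)$, and for $j\ge0$ put $\sigma_j=1-\exp(-\theta^{j+2})$. Define $\nu_j$ by the following random descent through the cubes. An index $m\ge1$ is first drawn with probability $2^{-m}$. Before each step the index is redrawn in the same way with probability $\sigma_j$, and is kept otherwise. We then pass from the current cube $Q$ to its child $P$ with probability $\pi_m(P|Q)$. Whatever the past, the index may be reset to $m$ and then kept. Hence for all $m$, and all $P$ lying $n$ generations below $Q$,
\begin{equation}\label{share}
\nu_j(P|Q)\ge\sigma_j2^{-m}\exp(-\theta^{j+2}n)\,\pi_m(P|Q).
\end{equation}

{\it The preliminary map.} Give each cube a {\sl state\/} as follows. The cube $[0,1]^d$ has state $0$. In a cube of state $j$, mark one child of largest $\nu_j$-measure. Give this child state $j+1$, and the other children state $0$. Let $f_0$ be the map which Proposition \ref{mark} associates with these marks. If $f_0(y)\in\BA_d$, then the states of the cubes $Q_k(y)$ are bounded.

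Let $\nu_j'$ have the same transition probabilities as $\nu_j$, except at cubes of state $j$. There, halve the probability of the marked child and renormalize. That probability was at least $1/D$. So the probability of each unmarked child is multiplied by at least $e^{1/(2D)}=e^{4\theta}$, and that of the marked child by at least $1/2$.

Suppose all states along $y$ are less than $\ell$. Fix $k\ge0$ and $n\ge1$, and write $Q=Q_k(y)$ and $P=Q_{k+n}(y)$. Let $n_j$ be the number of $i\in[k,k+n)$ for which $Q_i(y)$ has state $j$. Since $\sum_jn_j=n$ and $\sum_j\theta^{j+1}<1$, there is a largest $j$ with $n_j\ge\theta^{j+1}n$. It satisfies $j<\ell$ and $n_{j+1}<\theta n_j$. Of the $n_j$ steps taken from state $j$, the number $a$ which go to a marked child is therefore at most $\theta n_j+1$. Thus
$$\log\frac{\nu_j'(P|Q)}{\nu_j(P|Q)}\ge4\theta(n_j-a)-a\ge2\theta n_j-2\ge2\theta^{j+2}n-2 .$$
Combining this with \eqref{share}, we get for all $m$
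\begin{equation}\label{gain}
\max_{j<\ell}\nu_j'(P|Q)\ge e^{-2}\sigma_\ell2^{-m}\exp(\theta^{\ell+1}n)\,\pi_m(P|Q).
\end{equation}

{\it The other maps.} For $\ell,n\in\N$ we work in base $b^n$, noting that $\cC_b\subset\cC_{b^n}$. For each cube $Q\subset[0,1]^d$ whose level is divisible by $n$, mark those $P$ lying $n$ generations below $Q$ for which
\begin{equation}\label{second}
\max_{j<\ell}\nu_j'(P|Q)\ge\ell\,(b^n-2)^{-(d-1)} .
\end{equation}
There are at most $(b^n-2)^{d-1}$ of them. Let $f_{\ell,n}$ be the map given by Proposition \ref{mark} in base $b^n$.

Now let $y\in X\ssm Z$ with $f_0(y)\in\BA_d$, and let $\ell$ exceed all states along $y$. Choose $m$ with $b^{2/m}<\exp(\theta^{\ell+1})$ such that the transition sequence of $\pi_m$ at $y$ is $(d-1+2/m)$-slow. For a block of $n$ steps inside one of the intervals $J$ in the definition of slowness, the right side of \eqref{gain} is at least
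$$c'\big(b^{-2/m}\exp(\theta^{\ell+1})\big)^n\,b^{-(d-1)n},$$
where $c'>0$ is independent of $n$ and of the block. For a large fixed $n$ this implies \eqref{second}. The intervals $J$ are arbitrarily long, so $y$ has arbitrarily long runs of marked cubes in base $b^n$. Hence $f_{\ell,n}(y)\notin\BA_d$. We have shown that
$$X\cap f_0^{-1}(\BA_d)\cap\bigcap_{\ell,n}f_{\ell,n}^{-1}(\BA_d)\subset Z,$$
which completes the proof.
\end{proof}

\section{Concluding remarks}

\subsection{Strong incompressibility on small sets}\label{small}
Without Ahlfors regularity, the threshold $d-1$ of Corollary \ref{regular} disappears.

\begin{prop}
For $d\ge2$ there are compact sets of arbitrarily small positive dimension on which $\BA_d$ is strongly incompressible.
\end{prop}

\begin{proof}
In the notation of \S\ref{det}, take $b$ large, $\ve$ small and $s$ such that $(1-\ve)\log_bD>s>d-1$. Choose positive integers $N_n$ with $\sum1/N_n<\ve$, and define binary words
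$$u_0=1,\qquad w_0=0,\qquad u_{n+1}=u_n^{N_n}w_n,\qquad w_{n+1}=w_n^{N_n}u_n .$$
The proportion of ones is at least $1-\ve$ in $u_n$ and at most $\ve$ in $w_n$. The infinite word $w=\lim w_n$ is a concatenation of copies of $u_{n+1}$ and $w_{n+1}$, so each $u_n$ occurs in it with bounded gaps. In particular, the lower density $\alpha$ of ones in $w$ lies in $(0,\ve]$.

Build $K\subset[0,1]^d$ by keeping, at step $k$, all children if the $k$th letter of $w$ is $1$, and only the central child otherwise. The uniform measure on $K$ is Federer, and it is $t$-Frostman for every $t<\alpha\log_bD$. Covering by cubes gives $\dim K\le\alpha\log_bD$. Along a copy of $u_n$, the product of the transition probabilities is at most $D^{-(1-\ve)|u_n|}=o(b^{-s|u_n|})$. Every sufficiently long interval contains such a copy, so there are no $s$-slow points. Corollary \ref{criterion} now applies.
\end{proof}

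\subsection{Quasiconformal maps}
On the line, McMullen \cite{Mc} allows arbitrary sequences of quasisymmetric maps. The analogue in higher dimensions fails even for $K=\rd$. The construction is in the spirit of MacManus \cite{Mac}.

\begin{prop}
For $d\ge2$ there are quasiconformal homeomorphisms $f_1,f_2,\dots$ of $\rd$ with $\bigcap_if_i^{-1}(\BA_d)=\varnothing$.
\end{prop}

\begin{proof}
Include the identity among the maps. By Corollary \ref{straight}, it is enough to map each $\cC_b$ into $\Pi=\{z : z_d\in\frac12+\Z\}$, which is disjoint from $\BA_d$. Repeat Step 1 of Proposition \ref{mark} with $\Phi=\Theta\Psi$, where $\Theta$ now takes the centers of all children to distinct points of $M_{[0,1]^d}$. Then $\Phi$ is a contracting homothety on the core of each child. So \eqref{chain} holds up to a positive scalar, and the $h^{(n)}$ are uniformly quasiconformal. They fix $\Z^d$ pointwise. By the compactness of normalized families of uniformly quasiconformal maps \cite{V}, a subsequence converges locally uniformly to a quasiconformal homeomorphism $h$. The map $h^{(n)}$ takes each core of level $n+1$ to a cube of side at most $b^{-n-1}$ centered on $\Pi$. Hence $h(\cC_b)\subset\Pi$.
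\end{proof}

\subsection{Universality and some questions}
Let $d\ge2$ and let $S$ be a Borel HAW set. By Theorem \ref{lip}(a), its complement carries no supercritical measure. By Theorem \ref{lip}(b), $S$ therefore contains a countable intersection of bi-Lipschitz images of $\BA_d$. We have not determined the least dimension of the intersection for $C^1$ maps when $X$ is Borel but not $\sigma$-compact. It would also be interesting to find the analogues of $\DC$ for $C^r$ diffeomorphisms with $r>1$ and for affine maps.

\end{document}
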